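# A short proof of the Katsevich–Rigollet bounds for Gaussian variational inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsevich and Rigollet showed that Gaussian variational inference approximates expectations under $\pi\propto e^{-nv}$ on $\mathbb R^d$ to order $d/\sqrt n$ in general, $(d/\sqrt n)^2$ for even functions, and $(d/\sqrt n)^3$ for linear functions. Their proof rests on an exact remainder formula for multivariate Hermite series. We prove the full theorem, including existence and local uniqueness of the approximation, from the mean value theorem, integration by parts, the contraction principle and Gaussian concentration. The proof also improves the mean and covariance bounds by a factor of $d$.

## 1. The theorem

### Setting

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm of a matrix or multilinear form. For $A\succ0$, let $|x|_A=(x^\top Ax)^{1/2}$, with corresponding operator norm $\|\cdot\|_A$. We write $\nu(f)=\int f\,d\nu$.

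Let $V=nv$ and $\pi\propto e^{-V}$. The hypotheses of [1] are as follows, with $q\ge0$ and $a_3,a_4,c_0>0$.

**(A1)** $v\in C^4(\mathbb R^d)$ has a unique global minimizer $m_*$, and $H_v=\nabla^2v(m_*)\succ0$.

**(A2)** For $k=3,4$ and all $x$,
$$\|\nabla^kv(x)\|_{H_v}\le a_k\big(1\vee\sqrt{n/d}\,|x-m_*|_{H_v}\big)^q.$$

**(A3)** $v(x)-v(m_*)\ge c_0\sqrt{d/n}\,|x-m_*|_{H_v}$ whenever $|x-m_*|_{H_v}\ge\frac12\sqrt{d/n}$.

Put
$$H=nH_v,\qquad \alpha=\frac{a_3d}{\sqrt n},\qquad \beta=\frac{a_4d^2}{n}.$$
The stationarity equations of $(m,S)\mapsto\mathrm{KL}(\mathcal N(m,S)\,\|\,\pi)$ are
$$\mathbb E\nabla V(X)=0,\qquad \mathbb E\nabla^2V(X)=S^{-1},\qquad X\sim\mathcal N(m,S).\tag{1}$$
As in [1], the variational approximation $\hat\pi=\mathcal N(\hat m,\hat S)$ is given by the solution of (1) in
$$\mathcal R=\big\{(m,S):\ 0\prec S\preceq2H^{-1},\ \ \|H^{1/2}S^{1/2}\|^2+|m-m_*|_H^2\le8\big\}.$$

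A *test function* is a function $g\in L^2(\hat\pi)$ such that, for some $R_g\ge0$,
$$|g(x)-\hat\pi(g)|\le\exp\big(\tfrac14c_0\sqrt d\,|x-\hat m|_{\hat S^{-1}}\big)\quad\text{whenever }|x-\hat m|_{\hat S^{-1}}\ge R_g\sqrt d.\tag{2}$$
Set $N_g=1+\operatorname{Var}_{\hat\pi}(g)^{1/2}$. Let $\bar m$ and $\Sigma$ be the mean and covariance of $\pi$, and let
$$Q(x)=\Big\langle\hat\pi(\nabla^3V),\ \tfrac12(x-\hat m)\otimes\hat S-\tfrac16(x-\hat m)^{\otimes3}\Big\rangle .$$

**Theorem.** *There is $c(q)\in(0,1)$ with the following property. If (A1) and (A2) hold and $\alpha\le c(q)$, then (1) has exactly one solution in $\mathcal R$, and $\frac23H^{-1}\preceq\hat S\preceq2H^{-1}$. If (A3) also holds, then:*

**(a)** *For every test function $g$,*
$$|\pi(g)-\hat\pi(g)|\le CN_g\,\alpha .$$

**(b)** *For every test function $g$,*
$$|\pi(g)-\hat\pi(g)-\hat\pi(gQ)|\le CN_g\big(\alpha^2+\beta/\sqrt d\big).$$
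*If $g$ is even about $\hat m$, then $\hat\pi(gQ)=0$.*

**(c)** *For every affine $g$,*
$$|\pi(g)-\hat\pi(g)|\le C\operatorname{Var}_{\hat\pi}(g)^{1/2}\,\frac{\alpha^3+\alpha\beta}{d}.$$
*Equivalently, $|\hat S^{-1/2}(\bar m-\hat m)|\le C(\alpha^3+\alpha\beta)/d$.*

**(d)** $\|\hat S^{-1/2}(\Sigma-\hat S)\hat S^{-1/2}\|\le C\alpha^2/d$.

*The constant $C$ is an increasing function of $q$, $c_0^{-1}$ and, in (a) and (b), $R_g$.*

Indicator functions satisfy (2) with $R_g=0$. Thus (a) includes the total variation bound, and (b) includes the bound for sets symmetric about $\hat m$.

### Previous results and what is new

The best previous bounds I know of are those of Katsevich and Rigollet [1, Theorems 2.1 and 2.2, Corollary 2.2]. The existence statement is their Lemma 2.1. They make the assumptions above and also assume $\alpha+\beta\le1$. Omitting constants and the factor $N_g$, the bounds compare as follows.

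| Error | In [1] | Here |
|---|---|---|
| General $g$ | $\alpha+\beta$ | $\alpha$ |
| Even $g$, or after correction by $Q$ | $\alpha^2+\beta$ | $\alpha^2+\beta/\sqrt d$ |
| Linear $g$, and the mean | $\alpha^3+\alpha\beta+\beta^2$ | $(\alpha^3+\alpha\beta)/d$ |
| Covariance | $\alpha^2+\beta$ | $\alpha^2/d$ |

Parts (a)–(c) therefore contain their main theorem, Theorem 2.1. For bounded $a_3,a_4$, the standardized mean error improves from $d^3/n^{3/2}$ to $d^2/n^{3/2}$, and the covariance error from $d^2/n$ to $d/n$. No lower bounds are claimed.

We use the threshold $c(q)$ only for the existence statement. Given that statement, (a)–(d) need only $\alpha\le1$, so they hold for any admissible choice of the unspecified threshold in [1].

The main contribution is the proof. The only earlier proof I know of is the original one, in Sections 4–5 and Appendices C–G of [1]. Its technical components are replaced as follows.

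| In [1] | Here |
|---|---|
| Exact Hermite remainder formula, its tensor form, and a complex representation of Hermite tensors | The mean value theorem, averaged over the base point (Lemma 1) |
| Moment bounds for cubic Hermite forms from [2], and separate exponential bounds for the cubic part and the remainder | One application of Gaussian concentration (Lemma 2) |
| A truncation radius tuned to the error, and a tail estimate from [2] | A homogeneous moment bound, for which a fixed radius suffices (Lemma 3) |
| An expansion with third-order remainder for linear $g$ | The first-order bound and two integrations by parts |
| A quantitative implicit function theorem, followed by a contraction along the implicit solution | One explicit contraction |

Several ideas come from earlier work. From [1] I keep the change of variables to $\hat\pi$, the interpretation (8) of stationarity, the use of Jensen's inequality for the normalizing constant, and the low-order expansion of the density. Gaussian concentration on a ball, combined with a tail estimate, is used in [1] and in Katsevich's work on the Laplace approximation [2, 3]. Using integration by parts, and bounding the variance first in order to bound the mean, follows the one-dimensional analysis of expectation propagation by Dehaene and Barthelmé [4].

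The only probabilistic result we quote is the Gaussian concentration inequality [5, Theorem 5.5]. If $\gamma=\mathcal N(0,I_d)$ and $F:\mathbb R^d\to\mathbb R$ is $\lambda$-Lipschitz, then
$$\gamma(e^F)\le e^{\gamma(F)+\lambda^2/2}.\tag{3}$$

## 2. Two elementary lemmas

Let $Z\sim\gamma$, and call $u$ *centered* if $\gamma(u)=0$. Put
$$\langle x\rangle=1+|x|/\sqrt d .$$
Every moment of $\langle Z\rangle$ is bounded uniformly in $d$, because $(|Z|^2/d)^k\le d^{-1}\sum_iZ_i^{2k}$ for integers $k\ge1$.

Suppose a $C^1$ tensor field $G$ satisfies $\|\nabla G(x)\|\le A\langle x\rangle^\ell$ for all $x$, where $\ell\ge0$. The mean value theorem gives
$$\|G(x)-G(y)\|\le A\,|x-y|\,\big(\langle x\rangle\vee\langle y\rangle\big)^\ell.\tag{4}$$

**Lemma 1.** *Let $F\in C^k(\mathbb R^d)$ satisfy $\|\nabla^kF(x)\|\le A\langle x\rangle^\ell$. Suppose each of $F,\nabla F,\dots,\nabla^{k-1}F$ either vanishes at $0$ or is centered. Then*
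$$\|\nabla^jF(x)\|\le C_{k,\ell}\,A\,d^{(k-j)/2}\langle x\rangle^{\ell+k-j},\qquad0\le j\le k.$$

*Proof.* Let $G=\nabla^{k-1}F$. Since $|x-y|\le\sqrt d\,\langle x\rangle\langle y\rangle$, (4) gives
$$\|G(x)-G(y)\|\le A\sqrt d\,\langle x\rangle^{\ell+1}\langle y\rangle^{\ell+1}.$$
Set $y=0$ or average over $y\sim\gamma$. This proves the case $j=k-1$. Repeat for smaller $j$. ∎

Each step in Lemma 1 costs a factor $\sqrt d$. Concentration avoids that cost in the last step, from a gradient to the function. For $u\in C^1(\mathbb R^d)$ define
$$[u]=\sup_x\frac{|\nabla u(x)|}{\langle x\rangle^{q+3}} .$$

**Lemma 2.** *Let $R\ge1$ and $B=\{|x|\le R\sqrt d\}$. If $u$ is centered and $[u]\le A$, then $\int_Be^{|u|}\,d\gamma\le C_{q,A,R}$.*

*Proof.* Let $P$ be the nearest-point projection onto $B$. The function $u\circ P$ equals $u$ on $B$ and is $\lambda$-Lipschitz with $\lambda=A(1+R)^{q+3}$. We have
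$$|Z-PZ|\le\big||Z|-\sqrt d\big|\le\big||Z|^2-d\big|/\sqrt d,$$
so $\mathbb E|Z-PZ|^2\le2$. By (4) and Cauchy–Schwarz,
$$|\gamma(u\circ P)|=\big|\mathbb E\big(u(PZ)-u(Z)\big)\big|\le A\,\mathbb E\big(|Z-PZ|\langle Z\rangle^{q+3}\big)\le C_qA .$$
Applying (3) to $\pm u\circ P$ gives $\int_Be^{|u|}\,d\gamma\le2e^{C_qA+\lambda^2/2}$. ∎

Below, $C$ and the constants implicit in $\lesssim$ depend only on $q$ in Sections 3 and 4. In Sections 5 and 6 they may also depend on $c_0$ and $R_g$. They all stay bounded when $q,c_0^{-1},R_g$ stay bounded, so they can be taken increasing in these parameters.

## 3. Existence and uniqueness

Put
$$W(y)=V(m_*+H^{-1/2}y)-V(m_*),\qquad U(y)=W(y)-\tfrac12|y|^2 .$$
Then $U,\nabla U,\nabla^2U$ vanish at $0$, and (A2) gives
$$\|\nabla^3U(y)\|\le\frac{\alpha}{d}\langle y\rangle^q,\qquad\|\nabla^4U(y)\|\le\frac{\beta}{d^2}\langle y\rangle^q.\tag{5}$$
By Lemma 1,
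$$\|\nabla^jU(y)\|\lesssim\alpha\,d^{(1-j)/2}\langle y\rangle^{q+3-j},\qquad0\le j\le3.\tag{6}$$

Write $m=m_*+H^{-1/2}\xi$ and $S=H^{-1/2}\sigma^2H^{-1/2}$, with $\sigma$ symmetric positive definite. Let
$$Y=\xi+\sigma Z,\qquad b=\mathbb E\nabla U(Y),\qquad M=\mathbb E\nabla^2U(Y).$$
Equations (1) become $\xi+b=0$ and $I+M=\sigma^{-2}$. They say that $(\xi,\sigma)$ is a fixed point of
$$\Phi(\xi,\sigma)=\big(-b,\ (I+M)^{-1/2}\big).$$
The region $\mathcal R$ becomes $\{0\prec\sigma\preceq\sqrt2I,\ \|\sigma\|^2+|\xi|^2\le8\}$. It is contained in
$$\mathcal K=\{(\xi,\sigma):|\xi|\le3,\ 0\preceq\sigma\preceq\sqrt2I\},$$
which is complete for the distance $D=|\xi-\xi'|+\|\sigma-\sigma'\|$.

On $\mathcal K$ we have $\langle Y\rangle\le4\langle Z\rangle$ and $|Y-Y'|\le D\sqrt d\,\langle Z\rangle$. Hence (6) and (4) give, for some $C_1=C_1(q)\ge1$,
$$|b|+\|M\|\le C_1\alpha,\qquad|b-b'|+\|M-M'\|\le C_1\alpha D .$$
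Take $c(q)=1/(2C_1)$. Then $|b|\le\frac12$ and $\|M\|\le\frac12$, so $\Phi$ maps $\mathcal K$ into
$$\big\{|\xi|\le\tfrac12,\ \ \sqrt{2/3}\,I\preceq\sigma\preceq\sqrt2\,I\big\}\subset\mathcal R\subset\mathcal K.\tag{7}$$

Write $(1-t)^{-1/2}=\sum_kw_kt^k$, where $w_k\ge0$. Since $\|M^k-M'^k\|\le k2^{1-k}\|M-M'\|$,
$$\|(I+M)^{-1/2}-(I+M')^{-1/2}\|\le\sum_kkw_k2^{1-k}\,\|M-M'\|=\sqrt2\,\|M-M'\| .$$
Thus $\Phi$ is a contraction with constant at most $1/\sqrt2$. It has exactly one fixed point in $\mathcal K$, and that point lies in the first set in (7). This proves the first assertion of the theorem.

## 4. The residual

From now on $(\xi,\sigma)$ is this solution. We use only (1) and the bounds $\alpha\le1$, $|\xi|\le3$ and $\frac23I\preceq\sigma^2\preceq2I$.

Let $L=H^{-1/2}\sigma$, so that $LL^\top=\hat S$. The map $x\mapsto\hat m+Lx$ sends $\gamma$ to $\hat\pi$, and it sends $\rho$ to $\pi$, where
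$$d\rho=z^{-1}e^{-r}d\gamma,\qquad z=\gamma(e^{-r}),\qquad r(x)=W(\xi+\sigma x)-\tfrac12|x|^2-\kappa .$$
We choose the constant $\kappa$ so that $r$ is centered. Jensen's inequality then gives $z\ge1$. This choice and (1) say that
$$\gamma(r)=0,\qquad\gamma(\nabla r)=0,\qquad\gamma(\nabla^2r)=0.\tag{8}$$

Let $T=\gamma(\nabla^3r)$, let $e_1,\dots,e_d$ be the standard basis, and put
$$p(x)=\tfrac16T(x,x,x)-\tfrac12\sum_iT(x,e_i,e_i),\qquad s=r-p .$$
The chain rule and $\hat S=\sum_iLe_i\otimes Le_i$ give $Q(\hat m+Lx)=-p(x)$. For a unit vector $e$, let $T_e$ be the matrix $T(e,\cdot,\cdot)$. Then
$$\partial_ep(x)=\tfrac12\operatorname{tr}\big(T_e(xx^\top-I)\big).\tag{9}$$
So $\nabla p$ is centered. Also $p$ and $\nabla^2p$ are odd, and $\nabla^3p=T$. Together with (8), this shows that $s,\nabla s,\nabla^2s,\nabla^3s$ are all centered.

Since $\|\sigma\|\le\sqrt2$ and $\langle\xi+\sigma x\rangle\le4\langle x\rangle$, the bounds (5) hold, up to constants, for $\nabla^3r$ and for $\nabla^4s=\nabla^4r$. Hence $\|T\|\lesssim\alpha/d$, and Lemma 1 gives, for $0\le j\le3$,
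$$\|\nabla^jr(x)\|\lesssim\alpha\,d^{(1-j)/2}\langle x\rangle^{q+3-j},\qquad\|\nabla^js(x)\|\lesssim\beta\,d^{-j/2}\langle x\rangle^{q+4-j}.\tag{10}$$
In particular, for every unit vector $e$ we have five centered functions with
$$[r]\lesssim\alpha,\qquad[\partial_er]\lesssim\frac\alpha{\sqrt d},\qquad[\partial_e^2r]\lesssim\frac\alpha d,\qquad[s]\lesssim\frac\beta{\sqrt d},\qquad[\partial_es]\lesssim\frac\beta d.\tag{11}$$

## 5. A moment bound

Let $d\mu=(1+e^{-r})\,d\gamma$. This measure dominates $\gamma$, and it dominates $\rho$ because $z\ge1$. We first bound its Lebesgue density.

Assumption (A3) reads $W(y)\ge c_0\sqrt d\,|y|$ for $|y|\ge\sqrt d/2$. At $|y|=\sqrt d$, Taylor's theorem and (A2) give $W(y)\le d/2+\alpha\sqrt d/6\le d$, so $c_0\le1$. Since $W\ge0$, it follows that $W(y)\ge c_0\sqrt d\,|y|-d/2$ for all $y$.

Now $|\xi+\sigma x|\ge\frac34|x|-3$ and $\frac12|x|^2\ge\sqrt d\,|x|-d/2$. Therefore both $W(\xi+\sigma x)$ and $\frac12|x|^2$ are at least $\frac34c_0\sqrt d\,|x|-4d$. Moreover $\kappa=W(\xi)-r(0)\le Cd$ by (6) and (10). Hence
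$$\frac{d\mu}{dx}=(2\pi)^{-d/2}\Big(e^{-|x|^2/2}+e^{\kappa-W(\xi+\sigma x)}\Big)\le\exp\big(Cd-\tfrac34c_0\sqrt d\,|x|\big).\tag{12}$$

**Lemma 3.** *Let $f\in L^2(\gamma)$ satisfy $|f(x)|\le e^{c_0\sqrt d|x|/4}$ for $|x|\ge R_g\sqrt d$. If $u$ is centered and $[u]<\infty$, then*
$$\mu\big(|f|\,|u|^j\big)\lesssim\big(1+\|f\|_{L^2(\gamma)}\big)\,[u]^j,\qquad j=1,2.$$

*Proof.* If $[u]=0$ then $u=0$. Otherwise, by homogeneity, assume $[u]=1$. Let $B=\{|x|\le R\sqrt d\}$, where $R\ge1\vee R_g$ is chosen below.

*Outside $B$.* Lemma 1 gives $|u(x)|\lesssim\sqrt d\,\langle x\rangle^{q+4}$. Since $(1+t)^{2q+8}\lesssim e^{c_0t/4}$ for $t\ge0$,
$$|u(x)|^j\le\exp\big(Cd+\tfrac14c_0\sqrt d\,|x|\big).$$
By (12), the Lebesgue integrand on $B^c$ is thus at most $\exp(Kd-\frac14c_0\sqrt d\,|x|)$, where $K=K(q,c_0)$ does not depend on $R$. On $B^c$, the quantity $\sqrt d\,|x|$ is at least $Rd$ and at least $\sum_i|x_i|$. So
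$$\int_{B^c}|f||u|^j\,d\mu\le e^{Kd-c_0Rd/8}\int_{\mathbb R^d}e^{-c_0\sum_i|x_i|/8}\,dx=\Big(\frac{16}{c_0}\,e^{K-c_0R/8}\Big)^d .$$
Fix $R=\max\{1,\ R_g,\ 8c_0^{-1}(K+\log(16/c_0))\}$. The right side is then at most $1$.

*Inside $B$.* Use $|u|^j\le e^{|u|}$, $1+e^{-r}\le2e^{|r|}$ and Hölder's inequality:
$$\int_B|f||u|^j\,d\mu\le2\|f\|_{L^2(\gamma)}\Big(\int_Be^{4|u|}d\gamma\Big)^{1/4}\Big(\int_Be^{4|r|}d\gamma\Big)^{1/4}.$$
Since $[4u]=4$ and $[4r]\lesssim\alpha\le1$, Lemma 2 bounds both integrals by constants. ∎

## 6. Proof of the error bounds

Taylor's theorem gives
$$|e^{-r}-1|\le|r|(1+e^{-r}),\qquad|e^{-r}-1+r|\le r^2(1+e^{-r}).\tag{13}$$
Since $z\ge1$, every centered $\phi\in L^1(\mu)$ satisfies
$$|\rho(\phi)|=z^{-1}\big|\gamma\big(\phi\,(e^{-r}-1)\big)\big|\le\mu(|\phi||r|).\tag{14}$$

For a test function $g$, put $f(x)=g(\hat m+Lx)-\hat\pi(g)$. Then $f$ is centered, $1+\|f\|_{L^2(\gamma)}=N_g$, and (2) is exactly the growth hypothesis of Lemma 3. That hypothesis and (12) show that $f\in L^1(\mu)$. Finally, $\rho(f)=\pi(g)-\hat\pi(g)$.

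**Proof of (a).** By (14), Lemma 3 and (11),
$$|\rho(f)|\le\mu(|f||r|)\lesssim N_g\alpha .$$

**Proof of (b).** We have $\hat\pi(gQ)=-\gamma(fp)$. This vanishes for even $f$, because $p$ is odd. From $z\rho(f)=\gamma(fe^{-r})$ and $r=p+s$,
$$\rho(f)+\gamma(fp)=\gamma\big(f\,(e^{-r}-1+r)\big)-(z-1)\rho(f)-\gamma(fs).$$
We bound the absolute values of the three terms using (13), Lemma 3 and (11).

- The first is at most $\mu(|f|r^2)\lesssim N_g\alpha^2$.
- Lemma 3 with the constant function $1$ in place of $f$ gives $z-1\le\mu(|r|)\lesssim\alpha$. By (a), the second is $\lesssim N_g\alpha^2$.
- The third is at most $\mu(|f||s|)\lesssim N_g\beta/\sqrt d$.

This proves (b).

**Proof of (c) and (d).** Lemma 3 with $f=1$ and $R_g=0$ gives $\mu(u^2)\lesssim[u]^2$ for centered $u$. Using $\rho\le\mu$, then (14) and Cauchy–Schwarz, we obtain
$$\rho(u^2)\lesssim[u]^2,\qquad|\rho(u)|\lesssim\alpha\,[u].\tag{15}$$

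Fix a unit vector $e$ and write $x_e=e\cdot x$. If $\phi$ is $C^1$ and $\phi,\partial_e\phi$ grow at most polynomially, integration by parts gives
$$\rho(\partial_e\phi)=\rho\big(\phi\,(x_e+\partial_er)\big).$$
There are no boundary terms, by (10) and (12). Taking $\phi=1$ and $\phi=x_e-\partial_er$ yields
$$\rho(x_e)=-\rho(\partial_er),\qquad\rho(x_e^2)-1=\rho\big((\partial_er)^2\big)-\rho(\partial_e^2r).\tag{16}$$

By (15) and (11), the second identity gives
$$|\rho(x_e^2)-1|\lesssim\Big(\frac\alpha{\sqrt d}\Big)^2+\alpha\cdot\frac\alpha d .$$
Since $e$ is arbitrary, the symmetric matrix $E=\rho(xx^\top)-I$ satisfies $\|E\|\lesssim\alpha^2/d$. The first identity gives $\rho(x_e)^2\le\rho((\partial_er)^2)\lesssim\alpha^2/d$. Therefore
$$\|\operatorname{Cov}(\rho)-I\|\le\|E\|+|\rho(x)|^2\lesssim\alpha^2/d.\tag{17}$$

Now substitute $r=p+s$ and (9) into the first identity of (16):
$$\rho(x_e)=-\tfrac12\operatorname{tr}(T_eE)-\rho(\partial_es).$$
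Using $|\operatorname{tr}(T_eE)|\le d\,\|T\|\,\|E\|$, together with (15) and (11),
$$|\rho(x_e)|\lesssim d\cdot\frac\alpha d\cdot\frac{\alpha^2}d+\alpha\cdot\frac\beta d=\frac{\alpha^3+\alpha\beta}{d}.\tag{18}$$

Finally, $\bar m-\hat m=L\rho(x)$ and $\Sigma=L\operatorname{Cov}(\rho)L^\top$, and the matrix $\hat S^{-1/2}L$ is orthogonal. So (17) is (d), and (18) is the mean bound in (c). For affine $g$ with gradient $a$, we have $\pi(g)-\hat\pi(g)=a\cdot(\bar m-\hat m)$ and $\operatorname{Var}_{\hat\pi}(g)^{1/2}=|\hat S^{1/2}a|$. Cauchy–Schwarz gives the remaining form of (c). ∎
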